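\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbb{M}^2}
\newcommand{\mr}{\mathbb{M}^2\times\mathbb{R}}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\meta}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{.6cm}

{\Large\bf A short proof of the Espinar--Rosenberg theorem\\[4mm]
on complete $H$-surfaces in $\mr$}

\vspace{.5cm}
{\large Claude. Autonomous unpublished manuscript}

\vspace{.3cm}\rule{\textwidth}{1.5pt}
\end{center}

\begin{abstract}
We consider a complete surface $\Sigma$ of constant mean curvature $H$ in $\mr$ whose
angle function $\nu$ keeps one sign, and write $c(\Sigma)$ for the infimum of the
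curvature of $\m$ on the projection of $\Sigma$. Espinar and Rosenberg showed that
$\Sigma$ is a vertical cylinder if $c(\Sigma)<0$ and $H>\sqrt{-c(\Sigma)}/2$.

We derive this theorem from one pointwise computation. If $\nu>0$, a small power of
$\nu$ is strictly superharmonic, and the same function defines a complete conformal
metric of non-negative curvature. By the classical Liouville theorem these two facts
are incompatible.
\end{abstract}

\section{Introduction}

Confining the Gauss map of a complete surface of constant mean curvature in $\R^3$ to
a hemisphere leaves very few possibilities. The first instance is Bernstein's theorem
on entire minimal graphs. Hoffman, Osserman and Schoen \cite{HOS} found the general
answer: {\it planes and right circular cylinders are the only complete surfaces of
constant mean curvature in $\R^3$ whose normals all belong to one closed hemisphere.}

Espinar and Rosenberg \cite{ER} carried this result over to the products $\mr$, where
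$\m$ is any complete Riemannian surface. Our purpose is to give a short and elementary
proof of their main theorem.

By an {\it $H$-surface} we mean a connected surface $\Sigma$ without boundary,
immersed in $\mr$ with constant mean curvature $H$ relative to a unit normal $N$. Its
{\it angle function} is $\nu=\meta{N}{\pt}$. Writing $\kappa$ for the Gauss curvature
of $\m$ and $\pi:\Sigma\to\m$ for the projection, we put
$$c(\Sigma)=\inf_{\Sigma}\,\kappa\circ\pi .$$
The statement is as follows.

\vspace{.4cm}

{\bf Theorem \ref{main}} (Espinar--Rosenberg){\bf :}

{\it Suppose that a complete $H$-surface $\Sigma$ in $\mr$ satisfies $c(\Sigma)<0$
and $H>\sqrt{-c(\Sigma)}/2$, and that either $\nu\geq0$ everywhere or $\nu\leq0$
everywhere. Then $\Sigma=\gamma\times\R$ for a complete curve $\gamma$ in $\m$ with
constant geodesic curvature $2H$.}

\vspace{.4cm}

By the maximum principle, the only issue is to exclude multi-graphs, that is, the case
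$\nu>0$. Let $I$ be the induced metric and $K(I)$ its Gauss curvature. We show that,
for an explicit $\alpha\in(0,1/2)$, the function $u=\nu^\alpha/\alpha^2$ satisfies
\begin{equation}\label{two}
\Delta u<0\qquad\text{and}\qquad K(I)-3\Delta u\geq 0 .
\end{equation}
The second inequality says that the complete metric $e^{6u}I$ has non-negative
curvature. Positive superharmonic functions on $\Sigma$ are then constant, which
contradicts the first inequality.

The model for this argument is Chern's proof of Bernstein's theorem \cite{Ch}, which
rests on the flatness of $(1+\nu)^2I$ on a minimal graph in $\R^3$. The idea of
applying the Liouville theorem to a function of $\nu$ is also present in \cite{ER},
where it settles the case in which $\Sigma$ is conformally the plane or the sphere.
What we add is the choice of $u$ and the inequalities \eqref{two}. They exclude the
conformal disk, which is the hard case in \cite{ER}.

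Let us compare this with the earlier proofs, taking $c(\Sigma)=-1$. For
$H>1/\sqrt3$, multi-graphs are excluded in \cite{ER} by a theorem of Fischer-Colbrie
and Schoen \cite{FCS}. To reach the sharp value $1/2$, Espinar and Rosenberg first
exclude entire graphs, using Cheeger's inequality and Cheng's eigenvalue comparison.
Next, adapting a method of Hauswirth, Rosenberg and Spruck \cite{HRS}, they use
curvature estimates and a continuation process to show that any other multi-graph has
a piece asymptotic to a vertical cylinder. Finally, they deform this unstable cylinder
into a barrier.

Manzano, P\'erez and Rodr\'{\i}guez \cite[Section 3]{MPR} found a shorter argument in
the homogeneous spaces $\mathbb{E}(\kappa,\tau)$, which include $\hr$; see \cite{MR}
for related results and references. If $\inf\nu>0$, they touch the surface with an
$H$-sphere. If $\inf\nu=0$, they move it by ambient isometries and, by curvature
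estimates and compactness, obtain a stable vertical cylinder in the limit, which is
impossible. Both steps use the symmetries of the base, which a general $\m$ lacks. The
proof below works for every $\m$ and needs no stability theory, curvature estimates,
limit surfaces, barriers or uniformization.

Conformal changes of metric have served in neighboring problems. Albujer and
Al\'{\i}as \cite{AA} applied Chern's method to maximal surfaces in Lorentzian products
with $\kappa\geq0$; see also \cite{ADR} for a Bernstein type theorem under
non-negative Ricci curvature. In \cite{ER2}, a conformal metric built from the
Abresch--Rosenberg differential gives the parabolicity of certain $H$-surfaces with
$K(I)\leq0$ in $\mathbb{E}(\kappa,\tau)$.

The paper has two further sections. Section 2 recalls, with proofs, the standard facts
that we use. Section 3 contains the computation \eqref{two} and the proof of Theorem
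\ref{main}.

\section{The angle function of surfaces in $\mr$}

Let $\Sigma$ be an $H$-surface in $\mr$. The symbols $\nabla$ and $\Delta$ refer to
the induced metric $I$, and we abbreviate $\kappa\circ\pi$ to $\kappa$. Let
$A=-\overline{\nabla}N$ be the shape operator, $\overline\nabla$ being the ambient
connection. At each point we label the principal curvatures so that
$$|k_1|\leq|k_2|,\qquad k_1+k_2=2H .$$
They will never be differentiated.

\begin{lemma}\label{equations}
On any $H$-surface in $\mr$,
\begin{align}
K(I)&=k_1k_2+\kappa\,\nu^2,\label{gauss}\\
|\nabla\nu|^2&\geq k_1^2\,(1-\nu^2),\label{grad}\\
\Delta\nu&=-\left(k_1^2+k_2^2+\kappa\,(1-\nu^2)\right)\nu .\label{jacobi}
\end{align}
\end{lemma}

\begin{proof}
The tangent plane of $\Sigma$ has ambient sectional curvature $\kappa\nu^2$, so
\eqref{gauss} is the Gauss equation.

Let $T=\pt-\nu N$ be the tangential part of $\pt$; then $|T|^2=1-\nu^2$. The tangential
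and normal components of $\overline{\nabla}_X\pt=0$ give
$$\nabla_XT=\nu AX,\qquad \nabla\nu=-AT .$$
Since $|AT|\geq|k_1|\,|T|$, we get \eqref{grad}.

As $H$ is constant, the traced Codazzi equation reads
$({\rm div}A)(T)=-\overline{\rm Ric}(N,T)=\kappa\nu|T|^2$. Inserting this in
$\Delta\nu=-{\rm div}(AT)=-({\rm div}A)(T)-\nu|A|^2$ yields the Jacobi equation
\eqref{jacobi}.
\end{proof}

The next lemma reduces the theorem to a statement about multi-graphs.

\begin{lemma}\label{dichotomy}
Let $\Sigma$ be a complete $H$-surface on which $\nu\geq0$ or $\nu\leq0$. If $\nu$
vanishes somewhere, then $\Sigma=\gamma\times\R$ for a complete curve $\gamma$ in $\m$
with geodesic curvature $2H$.
\end{lemma}

\begin{proof}
Write \eqref{jacobi} as $\Delta\nu=-q\nu$. The smooth function $w=|\nu|$ satisfies
$\Delta w-|q|w\leq0$ and attains its minimum $0$, so $\nu\equiv0$ by Hopf's strong
maximum principle. Thus $\pt$ is a unit tangent field on the complete surface $\Sigma$.
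Its flow, which moves points vertically, is defined for all time and identifies
$\Sigma$ with $\gamma\times\R$, where $\gamma$ is the complete immersed curve
$\{t=0\}$ of $\Sigma$. The principal curvatures of this cylinder are $0$ and the
geodesic curvature of $\gamma$, which therefore equals $2H$.
\end{proof}

Our only global tool is the classical Liouville theorem for surfaces of non-negative
curvature (see \cite{Hu,CY}). We include the usual cut-off proof.

\begin{lemma}\label{liouville}
On a connected complete Riemannian surface of non-negative Gauss curvature, every
smooth positive superharmonic function $u$ is constant.
\end{lemma}

\begin{proof}
Put $X=\nabla\log u$. For a Lipschitz function $\varphi$ with compact support,
integration by parts gives
$$0\leq-\int\frac{\varphi^2}{u}\,\Delta u
=\int\left(2\varphi\meta{\nabla\varphi}{X}-\varphi^2|X|^2\right)
\leq 2\int|\nabla\varphi|^2-\frac12\int\varphi^2|X|^2 .$$
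Let $r$ be the distance to a fixed point and let $R>1$. Take $\varphi=1$ for $r\leq R$,
$\varphi=2-\log r/\log R$ for $R\leq r\leq R^2$, and $\varphi=0$ for $r\geq R^2$. Since
the curvature is non-negative, the area element in geodesic polar coordinates is at
most $r\,dr\,d\theta$ up to the cut locus. Hence
$$\int_{\{r\leq R\}}|X|^2\leq4\int|\nabla\varphi|^2\leq\frac{8\pi}{\log R},$$
and letting $R\to\infty$ shows that $X\equiv0$.
\end{proof}

\section{Complete $H$-surfaces with $4H^2+c(\Sigma)>0$}

We begin with the superharmonic function. The following statement is pointwise and
does not require completeness.

\begin{lemma}\label{key}
Let $\Sigma$ be an $H$-surface with $4H^2>1$ on which $\kappa\geq-1$ and $\nu>0$. Set
$$\alpha=\frac12\left(1-\frac1{4H^2}\right)\in\left(0,\frac12\right),
\qquad u=\frac{\nu^\alpha}{\alpha^2}.$$
Then $\Delta u<0$ and $K(I)-3\Delta u\geq0$.
\end{lemma}

\begin{proof}
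We compare both $\Delta u$ and $K(I)$ with
$$S=\frac{k_1^2}{\nu^2}+k_2^2 .$$
By the Cauchy--Schwarz inequality, $4H^2=(k_1+k_2)^2\leq(1+\nu^2)S$. Therefore
\begin{equation}\label{cs}
1<2S\qquad\text{and}\qquad
1-\nu^2\leq\frac1{1+\nu^2}\leq\frac{S}{4H^2}=(1-2\alpha)S .
\end{equation}
Moreover, \eqref{grad} says that $k_1^2+k_2^2+|\nabla\nu|^2/\nu^2\geq S$. So
\eqref{jacobi} and \eqref{cs} give
\begin{align*}
-\frac{\Delta(\nu^\alpha)}{\alpha\,\nu^\alpha}
&=k_1^2+k_2^2+(1-\alpha)\frac{|\nabla\nu|^2}{\nu^2}+\kappa\,(1-\nu^2)\\
&\geq(1-\alpha)S-(1-2\alpha)S=\alpha S .
\end{align*}
Since $0<\nu\leq1$, it follows that
\begin{equation}\label{super}
-\Delta u\geq\nu^\alpha S\geq\nu S>0 .
\end{equation}

For the curvature, note that $|k_1k_2|=\nu\,|k_1/\nu|\,|k_2|\leq\nu S/2$, and that
$\nu^2\leq\nu\leq2\nu S$ by \eqref{cs}. Then \eqref{gauss} and \eqref{super} give
\[
K(I)\geq-|k_1k_2|-\nu^2\geq-3\nu S\geq3\Delta u .\qedhere
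\]
\end{proof}

The main theorem now follows.

\begin{theorem}\label{main}
Suppose that a complete $H$-surface $\Sigma$ in $\mr$ satisfies $c(\Sigma)<0$ and
$H>\sqrt{-c(\Sigma)}/2$, and that either $\nu\geq0$ everywhere or $\nu\leq0$
everywhere. Then $\Sigma=\gamma\times\R$ for a complete curve $\gamma$ in $\m$ with
constant geodesic curvature $2H$.
\end{theorem}

\begin{proof}
By Lemma \ref{dichotomy}, it suffices to show that $\nu$ has a zero. Suppose it has
none. Multiplying the ambient metric by $-c(\Sigma)$ and rescaling $t$ accordingly, we
arrange that $\kappa\geq-1$ on $\Sigma$ and $4H^2>1$. Reversing $N$ preserves these
conditions, so we may also take $\nu>0$.

Let $u>0$ be the function of Lemma \ref{key}, and consider the smooth metric
$\widetilde I=e^{6u}I$. It is complete, because $\widetilde I\geq I$. By the formulas
for a conformal change in dimension two,
$$K(\widetilde I)=e^{-6u}\left(K(I)-3\Delta u\right)\geq0,\qquad
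\widetilde\Delta u=e^{-6u}\Delta u<0 .$$
Lemma \ref{liouville}, applied to $(\Sigma,\widetilde I)$, shows that $u$ is constant.
This contradicts $\widetilde\Delta u<0$.
\end{proof}

\begin{remark}
The proof does not use the completeness of $\m$, and the normalization
$\kappa\geq-1$, $4H^2>1$ can be reached by scaling whenever $H\neq0$ and
$4H^2+c(\Sigma)>0$. So it also covers the case $H\neq0$, $c(\Sigma)\geq0$, treated
separately in \cite[Theorem 3.1]{ER}.

An entire graph over a complete $\m$ is complete, and its angle function has no zeros.
Hence the non-existence of entire $H$-graphs in the range of Theorem \ref{main}, which
is an ingredient of the original proof \cite[Lemma 4.2]{ER}, is here a consequence.
\end{remark}

\begin{remark}
The exponent $\alpha$ is positive exactly when $4H^2>1$, and this threshold cannot be
improved. Indeed, if $r$ is the distance to a point of $\mathbb{H}^2$, the well known
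entire graph $t=2\cosh(r/2)$ in $\hr$ has $H=1/2$.
\end{remark}

\end{document}
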